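\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\univ}[1]{\mathcal{U}(\mathfrak{#1})}
\newcommand{\mult}{\mathcal{M}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\ii}{\sqrt{-1}}

\begin{document}

\title{Central elements in the branching problem and sphericity of flag varieties}
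\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kitagawa [arXiv:2503.23749] proved that a partial flag variety $G/P$ is spherical for a reductive subgroup $G'$ if a Zariski dense family of non-zero modules cohomologically induced from $P$ restricts to $G'$ with bounded multiplicities.
We give a short proof that avoids PI degrees, the primitive spectrum and generalized Verma modules.
If $G/P$ is not spherical, we write down a central element of $\univ{g}$ that kills every irreducible module with multiplicities below a given bound, and whose leading term is the integral of an even power of a Poisson bracket.
The argument shows that one ray of parameters can replace the dense family.
A Gram determinant gives the companion theorem on bounded lengths.
\end{abstract}

\section{Introduction}

This note concerns restrictions of representations of real reductive groups with bounded multiplicities.
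We give a short proof of a theorem of M.\ Kitagawa \cite{Ki25}, which recovers the sphericity of a partial flag variety from the branching laws of cohomologically induced modules.
The model for such results is finite-dimensional.

\begin{fact}[Vinberg--Kimel'fel'd \cite{ViKi78}]
Let $G'\subset G$ be connected complex reductive groups and $P\subset G$ a parabolic subgroup.
A Borel subgroup of $G'$ has an open orbit in $G/P$ exactly when $\Gamma(G/P,\mathcal{L})$ is a multiplicity-free $G'$-module for every $G$-equivariant line bundle $\mathcal{L}$.
\end{fact}

In this case $G/P$ is called $G'$-spherical.
Analogues for infinite-dimensional representations are due to Kobayashi--Oshima \cite{KoOs13} for the full flag variety, and to Tauchi \cite{Ta21} and Kobayashi \cite{Ko22} for degenerate principal series.
See also \cite{AiGo21}.
In \cite{KoOs13,Ko22}, the necessity of sphericity is obtained from finite-dimensional representations.
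A family of cohomologically induced modules need not contain any, so another argument is required.

We work in the setting of \cite[Section 3]{Ki25}.
Let $G_\RR$ be a connected semisimple Lie group with finite center and Cartan involution $\theta$.
Let $G'_\RR$ be a connected $\theta$-stable reductive subgroup whose complexified Lie algebra $\lie{g}'$ is algebraic in $\lie{g}$.
We denote by $G$ the adjoint group of $\lie{g}$, by $G'\subset G$ the connected subgroup with Lie algebra $\lie{g}'$, and by $K$ and $K'$ the complexifications of $G_\RR^\theta$ and $(G'_\RR)^\theta$.
For a $(\lie{g},K)$-module $V$, put
\[
\mult(V):=\sup_{V'}\dim\Hom_{\lie{g}',K'}(V,V'),
\]
the supremum being over the irreducible $(\lie{g}',K')$-modules $V'$.

Let $P=LU_P$ be a parabolic subgroup of $G$, and $\lie{a}_L$ the center of $\lie{l}$.
When $P$ and $L$ are $\theta$-stable, let $K_L$ be the centralizer of $\lie{a}_L$ in $K$.
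An $(\lie{l},K_L)$-module $Z$ then gives the cohomologically induced modules
\[
\mathcal{R}^j(Z):=R^j\Gamma^K_{K_L}\bigl(\Hom_{\lie{p}}(\univ{g},Z)_{K_L}\bigr)\qquad(j\in\NN).
\]
The theorem to be proved is the following.

\begin{theorem}[{Kitagawa \cite[Theorem 1.4]{Ki25}}]\label{thm:main}
Let $Z$ be an $(\lie{l},K_L)$-module of finite length, $j\in\NN$, and $\{\lambda_i\}_{i\in I}$ a family of characters of $(\lie{l},K_L)$ that is Zariski dense in $\lie{a}_L^*$.
If all the modules $\mathcal{R}^j(Z\otimes\CC_{\lambda_i})$ are non-zero and $\sup_i\mult(\mathcal{R}^j(Z\otimes\CC_{\lambda_i}))<\infty$, then $G/P$ is $G'$-spherical.
\end{theorem}

The original proof, the only earlier one we know, shows that the PI degree of $(\univ{g}/J)^{G'}$ is a lower semicontinuous function of the primitive ideal $J$.
It relies on the comparison of multiplicities with PI degrees in \cite{Ki20}, on a uniform finiteness theorem for $\univ{g'}\otimes\univ{g}^{G'}$-modules proved by $\mathcal{D}$-modules in \cite{Ki23}, and on Duflo's theorem.
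It concludes with three results on generalized Verma modules: their generic irreducibility, a comparison of their annihilators, and a sphericity criterion from \cite{Ki20}.

We use none of these, and look only at infinitesimal characters.
Let $\lie{t}$ be a Cartan subalgebra of $\lie{l}$, with coroots $H_\alpha$.
We say that $\xi\in\lie{t}^*$ \emph{defines} $P$ if $\xi(H_\alpha)=0$ for the roots of $\lie{l}$ and $\xi(H_\alpha)>0$ for the roots of $\lie{u}_P$.
The sum of the roots of $\lie{u}_P$ is an example.
Theorem \ref{thm:main} follows in a few lines from the next statement, in which $P$ need not be $\theta$-stable.

\begin{theorem}\label{thm:poly}
Suppose that $\xi$ defines $P$ and that $G/P$ is not $G'$-spherical.
For each positive integer $C$, there is a polynomial $F$ on $\lie{t}^*$ with the following properties.
\begin{enumerate}
\item $F(\Lambda)=0$ whenever $\Lambda$ is the infinitesimal character of an irreducible $(\lie{g},K)$-module $V$ with $\mult(V)\leq C$.
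\item The leading homogeneous part of $F$ does not vanish at $\xi$.
\end{enumerate}
\end{theorem}

To construct $F$, we take two $G'$-invariant polynomials whose Poisson bracket is not identically zero on the compact coadjoint orbit through $\ii\xi$, and lift them to $\univ{g}^{G'}$.
A fixed power of the Wronskian of the lifts kills every $V$ as in property 1.
Averaging the square of this power gives a central element, and $F$ is its Harish-Chandra polynomial.
Beyond textbook material, including Casselman's theorem, the proof quotes one result: the bound for the lengths of principal series (Fact \ref{fact:KO}), which concerns the group $G'_\RR$ alone.

Several of the ideas are not new.
Polynomial identities of $\univ{g}^{G'}$ were applied to bounded multiplicities by Penkov--Serganova \cite{PeSe12} and Kitagawa \cite{Ki20}.
The passage from identities of Cayley--Hamilton type to Poisson commutativity comes from \cite[Section 2]{Ki20}, and Lemma \ref{lem:Wronskian} is the explicit form of it that we need.
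Lemma \ref{lem:nilpotent} is a variant of the nilpotency statement in \cite[Section 5]{Ki20}.
Proposition \ref{prop:coisotropic} belongs to the theory of multiplicity-free spaces of Guillemin--Sternberg \cite{GuSt84} and Huckleberry--Wurzbacher \cite{HuWu90}.
All three are proved here in full.
Our contribution is to combine them into a single central element, whose positivity replaces both the semicontinuity theorem and the study of generalized Verma modules.
We do not reprove the semicontinuity theorem itself.

The same method applies to lengths.

\begin{theorem}[{Kitagawa \cite[Theorem 1.5]{Ki25}}]\label{thm:length}
Let $Z$, $j$ and $\{\lambda_i\}$ be as in Theorem \ref{thm:main}.
If the modules $\mathcal{R}^j(Z\otimes\CC_{\lambda_i})$ are non-zero and have bounded length as $(\lie{g}',K')$-modules, then $G'$ is transitive on $G/P$.
\end{theorem}

\subsection*{Notation and convention}

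Lie algebras are denoted by German letters, and are complex unless they carry a subscript $\RR$ or $c$.
Let $G_c\subset G$ be the compact real form with Lie algebra $\lie{g}_c=\lie{g}_\RR^{\theta}\oplus\ii\,\lie{g}_\RR^{-\theta}$, and $dk$ its Haar measure of mass one.
Then $G'_c:=G'\cap G_c$ is a compact real form of $G'$.
A bar denotes conjugation with respect to $\lie{g}_c$.
We regard $S(\lie{g}_c)$ as the algebra of real polynomials on $\lie{g}_c^*$, with the Poisson bracket extending the Lie bracket.
Elements of $\lie{t}^*$ are extended by zero on the root spaces, and $\chi_\Lambda$ is the infinitesimal character with parameter $\Lambda\in\lie{t}^*$.

\section{Central elements and coadjoint orbits}

This section contains the algebraic and geometric ingredients.
Theorem \ref{thm:poly} is unaffected if $(P,\lie{t},\xi)$ is replaced by a $G$-conjugate, so we assume $\overline{\lie{t}}=\lie{t}$.
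Then $\ii\xi\in\lie{g}_c^*$, and we set
\[
\Omega:=G_c\cdot\ii\xi\subset\lie{g}_c^*.
\]

\subsection{Averaging}

Let $\{\UU_d\}$ be the standard filtration of $\univ{g}$, and $\sigma_d\colon\UU_d\to S^d(\lie{g})$ the symbol map.
Symbols turn commutators into Poisson brackets.
If $f\in S(\lie{g}_c)^{G'_c}$ is homogeneous of degree $d$, its symmetrization lies in $\UU_d\cap\univ{g}^{G'}$ and has symbol $f$.
For $u\in\univ{g}$, the usual average $u^\natural$ is central, so we can put
\[
u^\natural:=\int_{G_c}\Ad(k)u\,dk,\qquad F_u(\Lambda):=\chi_\Lambda(u^\natural)\quad(\Lambda\in\lie{t}^*).
\]

\begin{lemma}\label{lem:average}
Let $u\in\UU_d$.
\begin{enumerate}
\item If $u$ kills a non-zero module with infinitesimal character $\Lambda$, then $F_u(\Lambda)=0$.
\item $F_u$ is a polynomial of degree at most $d$, and its part of degree $d$ is $\mu\mapsto\int_{G_c}\sigma_d(u)(k\mu)\,dk$.
\end{enumerate}
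\end{lemma}

\begin{proof}
The annihilator of a module is a two-sided ideal, hence is $\Ad(G)$-stable.
If it contains $u$, it therefore contains $u^\natural$.
This gives 1.
For a central element $z\in\UU_d$, the polynomial $\Lambda\mapsto\chi_\Lambda(z)$ has degree at most $d$, and its part of degree $d$ is $\sigma_d(z)|_{\lie{t}^*}$, by the construction of the Harish-Chandra isomorphism.
Since $\sigma_d$ is $G$-equivariant, 2 follows.
\end{proof}

\subsection{A Wronskian}

\begin{lemma}\label{lem:Wronskian}
Let $f,h\in S(\lie{g}_c)^{G'_c}$ be homogeneous of degrees $p,q\geq1$.
For $n\geq1$, put $r:=n(n+1)/2$ and $d:=r(p+q-1)$.
There is $c\in\UU_d\cap\univ{g}^{G'}$ that kills every right $\univ{g}^{G'}$-module of dimension at most $n$, and satisfies
\[
\sigma_d(c)=1!\,2!\cdots n!\;\{h,f\}^r.
\]
\end{lemma}

\begin{proof}
Let $a$ and $b$ be the symmetrizations of $f$ and $h$, and let $\delta:=[b,\,\cdot\,]$.
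Summing over the permutations $w$ of $\{0,\dots,n\}$, define
\[
c:=\sum_w\sgn(w)\,a^{w(0)}\,\delta(a^{w(1)})\,\delta^2(a^{w(2)})\cdots\delta^n(a^{w(n)}).
\]
This expression is multilinear and alternating in $1,a,\dots,a^n$.
Let $J\subset\univ{g}^{G'}$ be the annihilator of a module of dimension at most $n$.
By the Cayley--Hamilton theorem, $1,a,\dots,a^n$ are linearly dependent modulo $J$.
As $\delta(J)\subset J$, we get $c\in J$.

Put $D:=\{h,\,\cdot\,\}$.
The element $\delta^k(a^l)$ lies in $\UU_{lp+k(q-1)}$ and has symbol $D^k(f^l)$.
Hence $c\in\UU_d$ and $\sigma_d(c)=\det(D^k(f^l))_{0\leq k,l\leq n}$.
To evaluate this determinant at a point $x$, replace $f^l$ by $(f-f(x))^l$, which is a unitriangular change of columns.
Since $D$ is a derivation, the new $(k,l)$ entry at $x$ is $0$ for $k<l$ and is $k!\,(Df)(x)^k$ for $k=l$.
The formula follows.
\end{proof}

\subsection{Poisson commutativity and sphericity}

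For $x\in\lie{g}_c^*$, consider the skew form $\omega_x(X,Y):=x([X,Y])$ on $\lie{g}$.
Its radical is the stabilizer $\lie{g}_x$, and $\{f,h\}(x)=\omega_x(d_xf,d_xh)$.

Choose a maximal torus of $G_c$ fixing $x$, write $x=\ii\mu$, and normalize root vectors by $[E_\alpha,\overline{E_\alpha}]=-H_\alpha$.
If $X\in\lie{g}$ has root components $c_\alpha E_\alpha$, then $\ii\,\omega_x(X,\overline X)=\sum_\alpha|c_\alpha|^2\mu(H_\alpha)$.
The roots with $\mu(H_\alpha)\geq0$ define a parabolic subalgebra $\lie{p}_x$ with Levi factor $\lie{g}_x$.
Each of $\lie{p}_x$ and $\overline{\lie{p}_x}$ is its own $\omega_x$-orthogonal, and
\begin{equation}\label{eqn:sign}
\ii\,\omega_x(X,\overline X)>0\ \text{ on }\lie{p}_x\setminus\lie{g}_x,\qquad
\ii\,\omega_x(X,\overline X)\leq0\ \text{ on }\overline{\lie{p}_x}.
\end{equation}
For $x=k\cdot\ii\xi\in\Omega$, we have $\lie{p}_x=\Ad(k)\lie{p}$.
The same construction applies to $\lie{g}'$ and $x|_{\lie{g}'}$.
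It gives a parabolic subalgebra $\lie{p}'_x\subset\lie{g}'$ whose Levi factor $\lie{l}'_x$ is the radical of $\omega_x$ on $\lie{g}'$.

\begin{proposition}\label{prop:coisotropic}
If $\{f,h\}$ vanishes on $\Omega$ for all homogeneous $f,h\in S(\lie{g}_c)^{G'_c}$, then $G/P$ is $G'$-spherical.
\end{proposition}

\begin{proof}
Take homogeneous generators $f_1,\dots,f_s$ of $S(\lie{g}_c)^{G'_c}$.
Since $G'_c$ is compact, the fibers of $\pi:=(f_1,\dots,f_s)\colon\Omega\to\RR^s$ are the $G'_c$-orbits.
In the open set where $\pi$ has maximal rank, choose $x$ with $\dim\lie{l}'_x$ minimal.
We write $\perp$ for the $\omega_x$-orthogonal in $\lie{g}$, so that $A^{\perp\perp}=A+\lie{g}_x$ for any subspace $A$.

We first show that $[\lie{l}'_x,\lie{l}'_x]\subset\lie{g}_x$, by the argument of Duflo--Vergne \cite{DuVe69}.
The spaces $\lie{l}'_y$ have constant dimension for $y\in\Omega$ near $x$.
Hence any $X,Y\in\lie{l}'_x$ extend to smooth sections $X(y),Y(y)\in\lie{l}'_y$.
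Differentiate the identity $y([X(y),Y(y)])=0$ at $x$.
The terms containing a derivative of a section vanish, because $X$ and $Y$ are orthogonal to $\lie{g}'$.
What remains is $v([X,Y])=0$ for all $v\in T_x\Omega=\lie{g}_c\cdot x$, which means $[X,Y]\in\lie{g}_x$.

Next, put $E:=\lie{g}'+\lie{g}_x$, and let $A\subset\lie{g}$ be the span of $d_xf_1,\dots,d_xf_s$.
The constant rank theorem gives $\ker d_x\pi=\lie{g}'_c\cdot x$, that is, $A^\perp=E$.
The hypothesis gives $A\subset A^\perp$.
Thus $E^\perp=A+\lie{g}_x\subset E$, and so
\[
E^\perp=(E^\perp\cap\lie{g}')+\lie{g}_x=\lie{l}'_x+\lie{g}_x.
\]

Finally, put $R:=\overline{\lie{p}'_x}+\lie{g}_x$.
It contains $E^\perp$, so $R^\perp\subset E$.
Since $\overline{\lie{p}'_x}$ is its own orthogonal in $\lie{g}'$, it follows that $R^\perp=R$.
By \eqref{eqn:sign} for $\lie{g}'$, we have $\ii\,\omega_x(X,\overline X)\leq0$ on $R$.
By \eqref{eqn:sign} for $\lie{g}$, this forces $R\cap\lie{p}_x=\lie{g}_x$.
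Taking orthogonals, we obtain $R+\lie{p}_x=\lie{g}$.
A Borel subalgebra $\lie{b}'$ of $\lie{g}'$ contained in $\overline{\lie{p}'_x}$ satisfies $\overline{\lie{p}'_x}=\lie{b}'+[\lie{l}'_x,\lie{l}'_x]$, so $R=\lie{b}'+\lie{g}_x$ by the first step.
Therefore $\lie{b}'+\Ad(k)\lie{p}=\lie{g}$, where $x=k\cdot\ii\xi$.
This says that the orbit of $kP$ under the corresponding Borel subgroup is open.
\end{proof}

\section{Bounded multiplicities}

In this section, we show that a power of the Wronskian kills the irreducible modules with small multiplicities, and deduce Theorems \ref{thm:poly} and \ref{thm:main}.

\subsection{Eigenvectors in the dual}

Let $Q'=M'A'N'$ be a minimal parabolic subgroup of the real group $G'_\RR$, with its Langlands decomposition relative to $\theta$.
We write $\lie{q}'=\lie{m}'\oplus\lie{a}'\oplus\lie{n}'$ for its complexified Lie algebra and $\Ind$ for unnormalized $K'$-finite induction.
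We quote two facts.

\begin{fact}[Casselman; see {\cite[Sections 3.7 and 3.8]{Wa88}}]\label{fact:Casselman}
Let $V$ be an irreducible $(\lie{g},K)$-module, and $\lie{g}=\lie{k}\oplus\lie{a}\oplus\lie{n}$ a complexified Iwasawa decomposition.
Then $V/\lie{n}V$ is non-zero and finite-dimensional.
\end{fact}

\begin{fact}[Kobayashi--Oshima \cite{KoOs13}]\label{fact:KO}
As $\tau$ runs over the irreducible finite-dimensional representations of $M'A'$, the principal series $\Ind_{Q'}^{G'_\RR}(\tau)$ have bounded length.
\end{fact}

More precisely, \cite[Proposition 4.1]{KoOs13} bounds the multiplicity of each composition factor.
The number of distinct factors is also bounded, since Harish-Chandra's character theory bounds the number of irreducible modules with a given infinitesimal character independently of that character (see \cite[Chapter X]{Kn86}).
These results are stated for semisimple groups.
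We apply them to the derived group of $G'_\RR$, the center acting by scalars.

Fix a Borel subalgebra $\lie{b}'$ of $\lie{g}'$ with $\lie{a}'\oplus\lie{n}'\subset\lie{b}'\subset\lie{q}'$, and a Cartan subalgebra $\lie{t}'\subset\lie{b}'\cap(\lie{m}'\oplus\lie{a}')$.
For a $(\lie{g},K)$-module $V$, let $V^*$ be its full algebraic dual.
We denote by $E_\nu(V)\subset V^*$ the space of $\lie{b}'$-eigenvectors of weight $\nu\in(\lie{t}')^*$.
The algebra $\univ{g}^{G'}$ acts on $V^*$ from the right by $\varphi u:=\varphi\circ u$.
This action commutes with $\lie{g}'$, so it preserves each $E_\nu(V)$.

\begin{lemma}\label{lem:eigen}
There is a positive integer $\ell$, depending only on $G'_\RR$, such that every irreducible $(\lie{g},K)$-module $V$ satisfies $\dim E_\nu(V)\leq\ell\,\mult(V)$ for all $\nu$.
Moreover, $E_\nu(V)\neq0$ for some $\nu$.
\end{lemma}

\begin{proof}
For $\beta\in(\lie{a}')^*$, let $V_\beta$ be the largest quotient of $V$ on which $\lie{n}'$ acts by zero and $\lie{a}'$ acts by $\beta$.
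Since $M'$ is compact, $V_\beta$ is a direct sum of irreducible finite-dimensional representations $\tau$ of the identity component $Q'_0$.
For each such $\tau$, the dual $\tau^*$ has exactly one $\lie{b}'$-stable line, and the weight of this line determines $\tau$.
Every element of $E_\nu(V)$ factors through $V_\beta$ with $\beta=-\nu|_{\lie{a}'}$.
Hence, if $E_\nu(V)\neq0$, there is $\tau$ such that
\[
E_\nu(V)\simeq\Hom_{\lie{q}'}(V,\tau)\simeq\Hom_{\lie{g}',K'}\bigl(V,\Ind_{Q'_0}^{G'_\RR}(\tau)\bigr).
\]
The second isomorphism is Frobenius reciprocity.
The induced module is a direct sum of at most $[Q':Q'_0]$ principal series, so its length is at most a constant $\ell$ by Fact \ref{fact:KO}.
The left exactness of $\Hom$ gives the bound.

For the last assertion, choose the Iwasawa decomposition so that $\lie{a}'\subset\lie{a}$ and some element of the open positive chamber for $\lie{n}'$ is dominant for $\lie{n}$.
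Then $\lie{n}'\subset\lie{n}$.
By Fact \ref{fact:Casselman}, the $\lie{a}$-module $V/\lie{n}V$ has a one-dimensional quotient.
So some $V_\beta$ is non-zero, and any of its summands provides an eigenvector.
\end{proof}

Let $m$ be the order of the Weyl group of $G'$.

\begin{lemma}\label{lem:nilpotent}
Let $V$ be an irreducible $(\lie{g},K)$-module.
If $c\in\univ{g}^{G'}$ kills $E_\nu(V)$ for every $\nu$, then $c^mV=0$.
\end{lemma}

\begin{proof}
We use the basic properties of the BGG category $\mathcal{O}$ for $(\lie{g}',\lie{b}',\lie{t}')$; see \cite[Chapter 1]{Hu08}.
Let $X$ be the sum of all $\lie{g}'$-submodules of $V^*$ that lie in $\mathcal{O}$.
It is non-zero by Lemma \ref{lem:eigen}.
It is $\lie{g}$-stable, because $\mathcal{O}$ is closed under tensoring with $\lie{g}$ and taking quotients.
The common kernel of the elements of $X$ is thus a proper $\lie{g}$-submodule of $V$, and so is zero.
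It therefore suffices to prove $Yc^m=0$ for each submodule $Y\subset V^*$ lying in $\mathcal{O}$.

We may assume that $Y$ has a generalized infinitesimal character.
Its composition factors then fall into at most $m$ isomorphism classes.
Suppose $Y\neq0$, and let $\nu$ be a maximal weight of $Y$.
The weight space $Y_\nu$ is contained in $E_\nu(V)$, so $\nu$ is not a weight of $Yc$.
The irreducible module with highest weight $\nu$ thus occurs in $Y$ but not in $Yc$.
As $Yc$ is a quotient of $Y$, it has strictly fewer classes of composition factors.
It is again a submodule of $V^*$, so we can repeat the argument, and we reach $Yc^m=0$.
\end{proof}

\subsection{From bounded multiplicities to sphericity}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
By Proposition \ref{prop:coisotropic}, there are homogeneous $f,h\in S(\lie{g}_c)^{G'_c}$ such that $\{h,f\}$ is not identically zero on $\Omega$.
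Take $c$, $r$ and $d$ from Lemma \ref{lem:Wronskian} with $n:=\ell C$, and set
\[
F:=F_{c^{2m}}.
\]
Let $V$ be irreducible with $\mult(V)\leq C$.
Each $E_\nu(V)$ has dimension at most $n$ by Lemma \ref{lem:eigen}, so it is killed by $c$.
Lemma \ref{lem:nilpotent} gives $c^mV=0$, and Lemma \ref{lem:average} gives property 1.

By Lemma \ref{lem:average} again, $\deg F\leq2md$, and the part of degree $2md$ takes at $\ii\xi$ the value
\[
(1!\,2!\cdots n!)^{2m}\int_{G_c}\{h,f\}(k\cdot\ii\xi)^{2mr}\,dk.
\]
This is positive, since $\{h,f\}$ is real and not identically zero on $\Omega$.
Property 2 follows by homogeneity.
\end{proof}

We need only two standard properties of cohomological induction \cite[Theorem 0.46 and Proposition 0.48]{KnVo95}.
It preserves finiteness of length.
If $Z$ has infinitesimal character $\zeta$, then $\mathcal{R}^j(Z)$ has infinitesimal character $\zeta-\rho_P$, where $2\rho_P$ is the sum of the roots of $\lie{u}_P$.

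\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\zeta_1,\dots,\zeta_s$ be the infinitesimal characters of the composition factors of $Z$, and let $V_i$ be an irreducible quotient of $\mathcal{R}^j(Z\otimes\CC_{\lambda_i})$.
The numbers $\mult(V_i)$ are bounded by some $C$.
By the long exact sequences for $\mathcal{R}^\bullet$, the infinitesimal character of $V_i$ is $\lambda_i+\zeta_k-\rho_P$ for some $k$.

Suppose that $G/P$ is not $G'$-spherical, and take $F$ from Theorem \ref{thm:poly} with $\xi:=2\rho_P\in\lie{a}_L^*$.
By property 1, the polynomial
\[
\lambda\longmapsto\prod_{k=1}^sF(\lambda+\zeta_k-\rho_P)
\]
vanishes at every $\lambda_i$, hence on $\lie{a}_L^*$, and in particular on the line $\CC\xi$.
By property 2, each $F(t\xi+\zeta_k-\rho_P)$ is a non-zero polynomial in $t$.
This is a contradiction.
\end{proof}

\begin{remark}
The proof only requires the Zariski closure of $\{\lambda_i\}$ to contain a line whose direction $\xi$ defines $P$.
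For instance, infinitely many multiples of one such $\xi$ suffice.
More generally, suppose that $G/P$ is not $G'$-spherical, and let $V_k$ be any irreducible $(\lie{g},K)$-modules whose infinitesimal characters satisfy $\Lambda_k/t_k\to\xi$ with $t_k\to\infty$.
Then $\mult(V_k)\to\infty$, since for each $C$ the polynomial of Theorem \ref{thm:poly} has $F(\Lambda_k)\neq0$ for large $k$.
\end{remark}

\begin{remark}
The proofs apply without change when $G_\RR$ is a connected real form of a reductive group $G$, provided that $\xi$ vanishes on the center of $\lie{g}$.
This holds for $\xi=2\rho_P$, so Theorems \ref{thm:main} and \ref{thm:length} are valid in that setting too.
\end{remark}

\section{Restrictions of finite length}

In this section, a Gram determinant takes the place of the Wronskian.
Neither Proposition \ref{prop:coisotropic} nor Fact \ref{fact:KO} is needed.

\begin{theorem}\label{thm:Gram}
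Suppose that $\xi$ defines $P$ and that $G'$ is not transitive on $G/P$.
For each positive integer $C$, there is a polynomial $F$ on $\lie{t}^*$ with the following properties.
\begin{enumerate}
\item $F(\Lambda)=0$ whenever $\Lambda$ is the infinitesimal character of an irreducible $(\lie{g},K)$-module whose restriction to $(\lie{g}',K')$ has length at most $C$.
\item The leading homogeneous part of $F$ does not vanish at $\xi$.
\end{enumerate}
\end{theorem}

\begin{proof}
As $G_c$-spaces, $\Omega\simeq G/P$, so $G'_c$ is not transitive on $\Omega$.
Hence some homogeneous $f\in S(\lie{g}_c)^{G'_c}$, say of degree $p$, is not constant on $\Omega$.
Since $\Omega$ is connected, the powers of $f$ are linearly independent on it.
Let $a$ be the symmetrization of $f$, and put
\[
n:=C^2,\qquad F:=\det\bigl(F_{a^{r+s}}\bigr)_{0\leq r,s\leq n}.
\]
By Lemma \ref{lem:average}, $\deg F\leq pn(n+1)$, and the part of this degree takes at $\ii\xi$ the value of the Gram determinant of $1,f,\dots,f^n$ in $L^2(\Omega)$.
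That value is positive, which proves 2.

Let $V$ be a module as in 1, with infinitesimal character $\Lambda$.
Schur's lemma gives $\dim\End_{\lie{g}',K'}(V)\leq n$, so some non-trivial combination $\sum_{s=0}^nt_sa^s$ kills $V$.
Multiplying it by $a^r$ and applying Lemma \ref{lem:average}, we get $\sum_st_sF_{a^{r+s}}(\Lambda)=0$ for all $r$.
Thus $F(\Lambda)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:length}]
The bound on lengths passes to irreducible quotients.
The proof of Theorem \ref{thm:main} therefore applies, with Theorem \ref{thm:Gram} in place of Theorem \ref{thm:poly}.
\end{proof}

\end{document}
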